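\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\Sm}{S_{-\infty}}
\newcommand{\Sp}{S_{\infty}}

\begin{document}

\title{Traveling Waves in a Kermack--McKendrick SIR Model:\\ A Short Proof with One Unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
H.~Wang and X.-S.~Wang determined the minimal wave speed of the diffusive Kermack--McKendrick model with standard incidence $\beta SI/(S+I+R)$. We give a short, self-contained proof of their theorem. The incidence is taken as the only unknown, and $S$, $I$, $R$ are recovered from it by convolution. Schauder's theorem then applies to a scalar map, whose invariant set is verified by one algebraic inequality. Non-existence follows from Sturm's comparison argument and the maximum principle. The hypothesis $d_3<2d_2$ of the original theorem is not needed.
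\end{abstract}

\section{The diffusive SIR model with standard incidence}

The epidemic model of Kermack and McKendrick \cite{KM} divides a population into susceptible, infective and recovered classes, with densities $S$, $I$ and $R$. Under mass action, new infections occur at a rate proportional to $SI$. If each individual makes a fixed number of contacts per unit time, the rate is instead the standard incidence $\beta SI/N$, where $N$ is the density of the population in circulation.

When individuals diffuse, an outbreak can advance as a traveling wave. For mass action, such waves were studied by K\"all\'en \cite{Ka} and by Hosono and Ilyas \cite{HI}. For standard incidence with $N=S+I$, X.-S.~Wang, H.~Wang and Wu \cite{WWW} found the minimal speed, and Zhou, Xu, Wei and Song \cite{ZXWS} constructed a wave with exactly that speed. In these models the equations for $S$ and $I$ form a closed system.

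H.~Wang and X.-S.~Wang \cite{WW} let the recovered class return to circulation, so that $N=S+I+R$ and all three equations are coupled:
\begin{equation}\label{pde}
\begin{aligned}
\partial_tS&=d_1\partial_{xx}S-\beta SI/N,\\
\partial_tI&=d_2\partial_{xx}I+\beta SI/N-(\gamma+\delta)I,\\
\partial_tR&=d_3\partial_{xx}R+\gamma I.
\end{aligned}
\end{equation}
Here $d_1,d_2,d_3>0$ are diffusion rates, $\beta>0$ is the contact rate, $\gamma>0$ is the recovery rate, and $\delta\ge0$ is the rate of death or quarantine. The incidence is taken to be zero where $N=0$. We write
\[
\kappa:=\gamma+\delta,\qquad R_0:=\beta/\kappa
\]
for the total removal rate and the basic reproduction number. The purpose of this note is to simplify the proof of the main theorem of \cite{WW}.

\section{Traveling wave solutions}

A traveling wave of speed $c\in\R$ is a solution of \eqref{pde} that depends only on $x+ct$. Writing $x$ again for this variable, its profile is a $C^2$ solution on $\R$ of
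\begin{align}
cS'&=d_1S''-\beta SI/N,\label{S}\\
cI'&=d_2I''+\beta SI/N-\kappa I,\label{I}\\
cR'&=d_3R''+\gamma I.\label{R}
\end{align}
The linearization of \eqref{I} at a disease-free state $(\Sm,0,0)$ has the solution $e^{\lambda x}$ when
\begin{equation}\label{char}
d_2\lambda^2-c\lambda+\beta-\kappa=0.
\end{equation}
For $R_0>1$, this equation has a positive root exactly when $c\ge c^*:=2\sqrt{d_2(\beta-\kappa)}$. The theorem says that this linear threshold is the minimal wave speed of \eqref{pde}.

\begin{thm}\label{main}
Let $d_1,d_2,d_3,\beta,\gamma>0$, $\delta\ge0$ and $\Sm>0$.

If $R_0>1$ and $c>c^*$, then there are $\Sp\in[0,\Sm)$ and a positive solution of \eqref{S}--\eqref{R} with
\[
S(-\infty)=\Sm,\quad S(\infty)=\Sp,\quad I(\pm\infty)=0,\quad R(-\infty)=0,\quad R(\infty)=\frac{\gamma(\Sm-\Sp)}{\gamma+\delta}.
\]
It satisfies $S'<0$, $R'>0$ and $I\le\Sm-\Sp$ on $\R$, and
\begin{equation}\label{mass}
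\int_\R(\gamma+\delta)I\,dx=\int_\R\frac{\beta SI}{S+I+R}\,dx=c(\Sm-\Sp).
\end{equation}

If $R_0\le1$, or if $R_0>1$ and $c<c^*$, then \eqref{S}--\eqref{R} has no non-negative solution with
\begin{equation}\label{bc}
S(-\infty)=\Sm,\quad S(\infty)<\Sm,\quad I(\pm\infty)=0,\quad R(-\infty)=0.
\end{equation}
\end{thm}

This is Theorem 1 of \cite{WW}, where it is proved under the additional hypothesis $d_3<2d_2$. Our proof starts from the observation that \eqref{S}--\eqref{R} is a linear system once $u=SI/N$ is known. We therefore solve for $u$ alone.

\section{Existence of traveling waves}

In this section $R_0>1$ and $c>c^*$. Positive multiples of solutions of \eqref{S}--\eqref{R} are again solutions, so we may take $\Sm=1$.

Put $a_1=a_3=0$ and $a_2=\kappa$. For $i=1,2,3$, let $\nu_i^-\le0<\nu_i^+$ be the roots of
\[
p_i(\nu):=a_i+c\nu-d_i\nu^2,
\]
and let $\rho_i:=d_i(\nu_i^+-\nu_i^-)=\sqrt{c^2+4a_id_i}$. Define
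\[
G_ih:=g_i*h,\qquad
g_i(x):=\frac1{\rho_i}\begin{cases}e^{\nu_i^+x},&x\le0,\\ e^{\nu_i^-x},&x\ge0.\end{cases}
\]
The kernels are positive, so each $G_i$ preserves order. The three lemmas below are proved in the Appendix. The first collects the usual properties of these Green's functions.

\begin{lem}\label{green}
Let $h\ge0$ be bounded, continuous and integrable near $-\infty$, and let $v=G_ih$.
\begin{itemize}
\item[(a)] We have $v\in C^2(\R)$, $-d_iv''+cv'+a_iv=h$, and $|v'|\le(2/\rho_i)\sup h$.
\item[(b)] For $i=1,3$, we have $v'(x)=d_i^{-1}\int_x^\infty e^{c(x-y)/d_i}h(y)\,dy$ and $v(\infty)=c^{-1}\int_\R h\in[0,\infty]$.
\item[(c)] Whenever $p_i(\nu)>0$, we have $G_ie^{\nu x}=e^{\nu x}/p_i(\nu)$. In particular, $\int_\R g_2=1/\kappa$.
\end{itemize}
\end{lem}

Equation \eqref{char} reads $p_2(\lambda)=\beta$. It has two distinct positive roots, and $p_2>\beta$ between them. Let $\lambda$ be the smaller root. Fix $\ep\in(0,\lambda)$ so small that $p_1(\ep),p_2(\ep),p_3(\ep)>0$ and $p_2(\lambda+\ep)>\beta$, and set
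\[
\theta:=\frac{\beta}{p_2(\lambda+\ep)}<1,\qquad
C:=\frac{\beta}{p_1(\ep)}+\frac{\beta}{p_2(\ep)}+\frac{\beta\gamma}{p_2(\ep)p_3(\ep)}.
\]
Choose $M\ge1$ with $\theta M+C\le M$, and define
\[
\Gamma:=\Big\{u\in C(\R):\ \max\{0,\,e^{\lambda x}-Me^{(\lambda+\ep)x}\}\le u(x)\le\min\{1,\,e^{\lambda x}\}\ \text{ for all }x\Big\}.
\]
The lower bound vanishes for $x\ge0$, so $\Gamma$ contains $\min\{1,e^{\lambda x}\}$. Thus $\Gamma$ is a non-empty, closed, convex subset of the Banach space of continuous functions with finite norm $\sup_x e^{-|x|}|u(x)|$.

For $u\in\Gamma$, define
\begin{equation}\label{def}
V:=\beta G_1u,\qquad S:=\max\{1-V,0\},\qquad I:=\beta G_2u,\qquad R:=\gamma G_3I,
\end{equation}
and let
\[
Fu:=SI/N,\qquad N:=S+I+R.
\]
Since $u\ge0$ and $u\not\equiv0$, Lemma \ref{green}(c) with $\nu=0$ and $\nu=\lambda$ gives
\begin{equation}\label{Ibound}
0<I\le\min\{\beta/\kappa,\,e^{\lambda x}\}.
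\end{equation}
Hence $R$ is well defined and $N>0$. Moreover, $u\le\min\{1,e^{\lambda x}\}\le e^{\ep x}$, so Lemma \ref{green}(c) with $\nu=\ep$ gives
\begin{equation}\label{small}
V+I+R\le Ce^{\ep x}.
\end{equation}

\begin{lem}\label{inv}
The map $F$ sends $\Gamma$ into itself.
\end{lem}

\begin{lem}\label{cpt}
The map $F$ is continuous on $\Gamma$, and $F(\Gamma)$ is relatively compact.
\end{lem}

We can now prove the existence statement of Theorem \ref{main}.

\begin{prop}
The map $F$ has a fixed point $u\in\Gamma$. The corresponding functions $S,I,R$ in \eqref{def} solve \eqref{S}--\eqref{R} and have all the properties stated in the first part of Theorem \ref{main}.
\end{prop}

\begin{proof}
By Schauder's theorem, a continuous self-map of a non-empty closed convex subset of a Banach space has a fixed point if its image is relatively compact. Lemmas \ref{inv} and \ref{cpt} therefore give $u\in\Gamma$ with $u=SI/N$. By \eqref{small}, $V$, $I$ and $R$ tend to $0$ at $-\infty$, and so $S(-\infty)=1$.

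We first show that $V<1$ on $\R$. Otherwise there is a first point $x_0$ with $V(x_0)=1$. By Lemma \ref{green}(b), $V$ is non-decreasing. Hence $S=0$ and $u=0$ on $[x_0,\infty)$, and the formula for $V'$ gives $V'(x_0)=0$. On $(-\infty,x_0]$, the function $S=1-V$ then solves the linear problem
\[
d_1S''-cS'=(\beta I/N)\,S,\qquad S(x_0)=S'(x_0)=0.
\]
So $S$ vanishes there, which contradicts $S(-\infty)=1$.

It follows that $S=1-V>0$ and $u>0$. Lemma \ref{green}(a) now gives \eqref{S}--\eqref{R}, and Lemma \ref{green}(b) gives $S'<0$ and $R'>0$. Put $\Sp:=S(\infty)\in[0,1)$. By Lemma \ref{green}(b),(c) and Tonelli's theorem,
\[
1-\Sp=V(\infty)=\frac\beta c\int_\R u,\qquad
\int_\R I=\frac\beta\kappa\int_\R u,\qquad
R(\infty)=\frac\gamma c\int_\R I.
\]
These identities give \eqref{mass} and $R(\infty)=\gamma(1-\Sp)/\kappa$. They also show that $u$ is integrable. Finally, $g_2\le1/\rho_2<1/c$ and $g_2(\infty)=0$. Therefore
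\[
I=\beta g_2*u\le\frac\beta c\int_\R u=1-\Sp,
\]
and $I(\infty)=0$ by dominated convergence.
\end{proof}

\section{Non-existence of traveling waves}

Suppose that $(S,I,R)$ is a non-negative solution of \eqref{S}--\eqref{R} satisfying \eqref{bc}, for some $c\in\R$. If $I\equiv0$, then $S$ is a bounded solution of $d_1S''=cS'$ and is constant, contrary to \eqref{bc}. Thus $I\not\equiv0$. Equation \eqref{I} can be written as
\begin{equation}\label{lin}
d_2I''-cI'+(\beta q-\kappa)I=0,\qquad q:=S/N\in[0,1],
\end{equation}
where $q:=0$ if $N=0$. A zero of $I\ge0$ is also a zero of $I'$, and would force $I\equiv0$ by Gronwall's inequality. Hence $I>0$ and $q<1$ on $\R$. Also, $q(-\infty)=1$ by \eqref{bc}.

The next two propositions complete the proof of Theorem \ref{main}.

\begin{prop}
If $R_0>1$ and $c<c^*$, then no such solution exists.
\end{prop}

\begin{proof}
Since $S$ has finite limits at $\pm\infty$, the mean value theorem gives points $x_n\to-\infty$ and $y_n\to\infty$ at which $S'$ tends to $0$. Integrating \eqref{S} over $[x_n,y_n]$ and letting $n\to\infty$, we get
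\[
c\,(\Sm-S(\infty))=\int_\R\beta qI>0.
\]
Thus $0<c<c^*$. By \eqref{lin}, the positive function $w:=e^{-cx/(2d_2)}I$ solves $w''+Qw=0$, where
\[
Q:=\frac{\beta q-\kappa}{d_2}-\frac{c^2}{4d_2^2},\qquad Q(-\infty)=\frac{(c^*)^2-c^2}{4d_2^2}>0.
\]
So there are $\omega>0$ and an interval $[a,b]$ of length $\pi/\omega$ on which $Q\ge\omega^2$. With $\varphi(x):=\sin(\omega(x-a))$, two integrations by parts give the contradiction
\[
0=\int_a^b(w''+Qw)\varphi=\omega\big(w(a)+w(b)\big)+\int_a^b(Q-\omega^2)w\varphi>0.\qedhere
\]
\end{proof}

\begin{prop}
If $R_0\le1$, then no such solution exists, whatever the value of $c$.
\end{prop}

\begin{proof}
Since $I>0$ and $I(\pm\infty)=0$, the function $I$ attains a maximum. At that point \eqref{lin} gives $d_2I''=(\kappa-\beta q)I$. The right side is positive because $\beta\le\kappa$ and $q<1$, and this is impossible at a maximum.
\end{proof}

\section{Discussion}

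Waves for non-cooperative epidemic systems are usually constructed by trapping each component between a super-solution and a sub-solution. This is the method of \cite{WW,WWW,ZXWS}. Fu \cite{Fu} and Lam, Wang and Zhang \cite{LWZ} treat related models by first solving on bounded intervals and then passing to a limit, and Chen and Wu \cite{CW} extend that approach to nonlocal diffusion.

For \eqref{pde}, the proof in \cite{WW} uses three unknowns, three auxiliary shifted operators, six bounding functions, three differential inequalities, and a lemma on the corners of the sub-solutions. The behavior at $+\infty$ and the bound on $I$ then need a separate analysis, and non-existence is proved by analytic continuation of a Laplace transform. Here there is one unknown and one pair of bounds. The bounds are never differentiated, and the inequality \eqref{key} below does the work of the three differential inequalities. The limits at $+\infty$, the identity \eqref{mass} and the bound on $I$ are read off from the kernels.

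Several ingredients are classical. Scalar integral equations for spatial epidemics go back to Diekmann \cite{Di} and Thieme \cite{Th}, and the bounds defining $\Gamma$ have the form used by Diekmann. In that setting the susceptibles do not move, and the scalar equation is monotone. Our map $F$ need not be monotone, so we use Schauder's theorem in a weighted space, as Ma \cite{Ma} did for traveling waves. The oscillation argument in Section 4 is the standard one for equations of Fisher--KPP type.

The formulas for $I$ and $R$ in \eqref{def} also appear in \cite{WW}, as properties of a wave that has already been constructed. The authors of \cite{WW} mention the possibility of eliminating $R$ by such a formula, but leave open whether this can lead to an existence proof. The contribution of this note is to eliminate all three components in favor of the incidence, and to close the resulting scalar problem by truncating $S$ at zero and using \eqref{key}.

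The hypothesis $d_3<2d_2$ serves in \cite{WW} to ensure that $p_3(\lambda)>0$, so that $R$ can be bounded by a multiple of $e^{\lambda x}$. We need only the weaker bound \eqref{small}, which holds for all diffusion rates because $u\le1$. The borderline speed $c=c^*$ is not covered by the theorem of \cite{WW}, and we do not treat it.

\section{Appendix}

\subsection{Proof of Lemma \ref{green}}
\begin{proof}
We drop the index $i$. Write $\rho v=A+B$, where
\[
A(x):=\int_{-\infty}^xe^{\nu^-(x-y)}h(y)\,dy,\qquad B(x):=\int_x^\infty e^{\nu^+(x-y)}h(y)\,dy.
\]
Since $A'=\nu^-A+h$ and $B'=\nu^+B-h$, we have
\[
\rho v'=\nu^-A+\nu^+B,\qquad \rho v''=(\nu^-)^2A+(\nu^+)^2B-\rho h/d.
\]
Part (a) follows, because $p(\nu^\pm)=0$ and both $|\nu^-A|$ and $\nu^+B$ are at most $\sup h$.

For $i=1,3$, we have $\nu^-=0$, $\nu^+=c/d$ and $\rho=c$, so $v'=B/d$. Also, $g(x-y)$ increases to $1/c$ as $x\to\infty$. Monotone convergence then completes the proof of (b).

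If $p(\nu)>0$, then $\nu^-<\nu<\nu^+$, and (c) follows from
\[
\int_\R g(y)e^{-\nu y}\,dy=\frac1\rho\Big(\frac1{\nu-\nu^-}+\frac1{\nu^+-\nu}\Big)=\frac1{p(\nu)}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{inv}}
\begin{proof}
Let $u\in\Gamma$. By \eqref{Ibound}, $0\le Fu\le\min\{S,I\}\le\min\{1,e^{\lambda x}\}$. For the remaining bound, note that $I+R\le N$, $V\ge0$ and $V+N\ge V+S\ge1$. Hence
\begin{equation}\label{key}
1-\frac SN=\frac{I+R}{N}\le\frac{V+I+R}{V+N}\le V+I+R.
\end{equation}
Applying $\beta G_2$ to $u\ge e^{\lambda x}-Me^{(\lambda+\ep)x}$ gives $I\ge e^{\lambda x}-\theta Me^{(\lambda+\ep)x}$. Together with \eqref{Ibound}, \eqref{small} and \eqref{key}, this yields
\[
Fu=I-I\Big(1-\frac SN\Big)\ge e^{\lambda x}-(\theta M+C)e^{(\lambda+\ep)x}\ge e^{\lambda x}-Me^{(\lambda+\ep)x}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{cpt}}
\begin{proof}
Functions in $\Gamma$ take values in $[0,1]$, so norm convergence in $\Gamma$ is the same as locally uniform convergence. Since $u\le1$ and $I\le\beta/\kappa$, Lemma \ref{green}(a) shows that $S$, $I$ and $R$ have a Lipschitz constant independent of $u\in\Gamma$. On the convex region $S,R\ge0$, $I>0$, the partial derivatives of $SI/(S+I+R)$ lie in $[-1,1]$. Thus the functions in $F(\Gamma)$ have a common Lipschitz constant, and $F(\Gamma)$ is relatively compact by the Arzel\`a--Ascoli theorem.

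Now let $u_n\to u$ in $\Gamma$, and let $V_n,I_n,R_n$ correspond to $u_n$. We have $u_n\le e^{\ep x}$ and $I_n\le Ce^{\ep x}$, and each $G_ie^{\ep x}$ is finite. By dominated convergence, $V_n\to V$, $I_n\to I$ and then $R_n\to R$ pointwise. Hence $Fu_n\to Fu$ pointwise, and the common Lipschitz constant makes the convergence locally uniform.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CW} B.-S. Chen and C.-H. Wu, Harnack-type inequalities and traveling waves for non-cooperative nonlocal diffusion systems, arXiv:2608.11107 (2026).

\bibitem{Di} O. Diekmann, Thresholds and travelling waves for the geographical spread of infection, \emph{J. Math. Biol.} 6 (1978), 109--130.

\bibitem{Fu} S.-C. Fu, Traveling waves for a diffusive SIR model with delay, \emph{J. Math. Anal. Appl.} 435 (2016), 20--37.

\bibitem{HI} Y. Hosono and B. Ilyas, Traveling waves for a simple diffusive epidemic model, \emph{Math. Models Methods Appl. Sci.} 5 (1995), 935--966.

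\bibitem{Ka} A. K\"all\'en, Thresholds and travelling waves in an epidemic model for rabies, \emph{Nonlinear Anal.} 8 (1984), 851--856.

\bibitem{KM} W. O. Kermack and A. G. McKendrick, A contribution to the mathematical theory of epidemics, \emph{Proc. Roy. Soc. London Ser. A} 115 (1927), 700--721.

\bibitem{LWZ} K.-Y. Lam, X. Wang and T. Zhang, Traveling waves for a class of diffusive disease-transmission models with network structures, \emph{SIAM J. Math. Anal.} 50 (2018), 5719--5748.

\bibitem{Ma} S. Ma, Traveling wavefronts for delayed reaction-diffusion systems via a fixed point theorem, \emph{J. Differential Equations} 171 (2001), 294--314.

\bibitem{Th} H. R. Thieme, A model for the spatial spread of an epidemic, \emph{J. Math. Biol.} 4 (1977), 337--351.

\bibitem{WW} H. Wang and X.-S. Wang, Traveling wave phenomena in a Kermack--McKendrick SIR model, \emph{J. Dynam. Differential Equations} 28 (2016), 143--166; arXiv:1402.4118.

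\bibitem{WWW} X.-S. Wang, H. Wang and J. Wu, Traveling waves of diffusive predator-prey systems: disease outbreak propagation, \emph{Discrete Contin. Dyn. Syst.} 32 (2012), 3303--3324.

\bibitem{ZXWS} J. Zhou, H. Xu, J. Wei and L. Song, Critical traveling waves in a diffusive disease model, arXiv:1811.07895 (2018).

\end{thebibliography}

\end{document}
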